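\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sg}{\mathsf g}
\newcommand{\bC}{\mathbf C}
\newcommand{\Gb}{\Gamma_b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Weld}{Weld}
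\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Conformal welding of quantum disks:\\ the critical case and the welding constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ang, Holden and Sun proved that for $\gamma\in(0,2)$, welding two quantum disks of weights $W_1,W_2>0$ produces a quantum disk of weight $W_1+W_2$ with an independent $\SLE_{\gamma^2}(W_1-2;W_2-2)$ curve, up to an unspecified constant factor. We prove this identity at the critical value $\gamma=2$, for all weights and all boundary lengths, and show that the welding is unique. We also compute the constant for every $\gamma\in(0,2]$. It is a ratio of Gamma functions, and at $\gamma=2$ it is the square of a Beta function. The same argument extends the welding of critical quantum wedges from the weights $(2,2)$ to arbitrary positive weights.
\end{abstract}

\section{Introduction}

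Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2]$ describes random surfaces whose boundary length is formally $e^{\gamma h/2}\,du$, where $h$ is a variant of the Gaussian free field (GFF). The value $\gamma=2$ is critical. There the length measure needs an extra renormalization and has no first moment \cite{DRSV14}, and the associated Schramm--Loewner evolution $\SLE_4$ is only barely a simple curve.

For $\gamma<2$, gluing LQG surfaces according to boundary length produces SLE curves. This was discovered by Sheffield \cite{She16} and proved for quantum wedges of arbitrary weights by Duplantier, Miller and Sheffield \cite{DMS21}. Ang, Holden and Sun \cite{AHS23} obtained the finite-volume version, an identity between infinite measures.
\begin{quote}
Let $\gamma\in(0,2)$ and $W_1,W_2>0$. The measure describing a weight $W_1+W_2$ quantum disk with an independent $\SLE_{\gamma^2}(W_1-2;W_2-2)$ is some constant $c_{W_1,W_2}$ times the measure describing the conformal welding of quantum disks of weights $W_1$ and $W_2$.
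\end{quote}
That paper does not determine the constant, and it leaves the case $\gamma=2$ as an expectation \cite[Remark 2.8]{AHS23}.

At criticality, welding has been established for special weights. Holden and Powell \cite{HP21} welded two wedges of weight $2$. Kavvadias, Miller and Schoug proved the corresponding result for the cone of weight $4$ \cite{KMS21}, and the conformal removability of $\SLE_4$ \cite{KMS22}. Powell and Sep\'ulveda \cite{PS24} gave a direct proof that the two quantum lengths of $\SLE_4$ agree. The critical disk of weight $2$ has been studied together with CLE$_4$ in \cite{AHPS23,AG23,Kam23}.

Our main result, Theorem~\ref{thm-main}, covers the whole range of parameters. Informally, it says the following.
\begin{quote}
The welding identity for quantum disks holds for all $\gamma\in(0,2]$ and all $W_1,W_2>0$, and the welding is unique. If the usual quantum length is multiplied by $\Gamma(1-\gamma^2/4)$, so that it has a limit at $\gamma=2$, then
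\begin{equation}\label{eq-c}
c_{W_1,W_2}=\frac4{\gamma^2}\,\frac{\sg(W_1)\,\sg(W_2)}{\sg(W_1+W_2)},\qquad
\sg(W):=\Gamma\Big(\frac{2W}{\gamma^2}\Big)\,\Gamma\Big(1-\frac{\gamma^2}4+\frac W2\Big).
\end{equation}
\end{quote}
In particular $c_{W_1,W_2}=B(W_1/2,W_2/2)^2$ when $\gamma=2$. Weights below $\gamma^2/2$ are included; for these the disks are chains of beads and the interface touches the boundary. Theorem~\ref{thm-wedge} gives the critical welding of wedges of all weights. The remark in \cite{AHS23} also concerns quantum spheres, which we do not treat.

\medskip
\noindent\textbf{Proof ideas.}
We let $\gamma\uparrow2$, following the strategy of \cite{HP21} as suggested in \cite{AHS23}. The main obstacle is that the measures are infinite, so mass could be lost in the limit: two macroscopic disks might weld to a degenerate surface. To exclude this, we mark a point on the outer boundary of the second disk and fix the additive constant of the field by a local average near that point. When $W_1<2+\gamma^2/2$ and $W_2>\gamma^2/2$, both sides of the identity become finite measures. The mass of one side is a moment of a conformal derivative of SLE, computed in \cite{AHS24}. The mass of the other is a product of chaos moments, computed by Remy and Zhu \cite{RZ20,RZ22}. Comparing the masses gives \eqref{eq-c}, and the same formulas give the uniform integrability needed for the limit.

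The marking comes from \cite{AHS24}, where masses are compared across a welding in order to find the SLE moment. We use that comparison in the opposite direction. The remaining weights are reached by welding on a third disk, as in \cite[Section 6]{AHS23}.

\medskip
\noindent\textbf{Paper outline.}
Section~\ref{sec-defs} contains definitions, the main results and the formulas we quote. Sections~\ref{sec-const}--\ref{sec-base} treat the range of weights just described, and Section~\ref{sec-concl} completes the proofs. Appendix~\ref{app} localizes the removability theorem of \cite{KMS22}.

\section{Definition of LQG surfaces and statement of the main results}\label{sec-defs}

\subsection{Preliminaries}

Throughout, $\gamma\in(0,2]$, $\kappa=\gamma^2$, $b=\gamma/2$ and $Q=b+1/b$. We use probabilistic language for infinite measures. We write $M[F]$ for the integral of $F$ and $|M|$ for the total mass of $M$.

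A \emph{field} is a distribution belonging to $H^{-s}_{\rm loc}$ for every $s>0$. A \emph{quantum surface} is a domain with a field, possibly decorated, modulo the changes of coordinates $h\mapsto h\circ\varphi+Q\log|\varphi'|$ with $\varphi$ conformal. A \emph{bead} is a simply connected quantum surface with two marked boundary points. We embed beads in $\cS=\R\times(0,\pi)$ with marked points $-\infty,+\infty$, which fixes the embedding up to translation. The left arc is $\R+i\pi$ and the right arc is $\R$. A \emph{chain} is a countable ordered family of beads, concatenated at their marked points, and its initial point is its \emph{root}. A single bead is a chain.

Let $h_\cS$ be the Neumann GFF on $\cS$ with covariance
\begin{equation}\label{eq-G}
G(z,w)=-\log\big|2\sinh\tfrac{z-w}2\big|-\log\big|2\sinh\tfrac{z-\bar w}2\big|+|\re z|+|\re w|.
\end{equation}
It is the sum of $B_{2\re z}$, where $B$ is a two-sided Brownian motion, and an independent translation invariant field $h^\dagger$. When convenient we extend fields by reflection to $\hS=\R\times(-\pi,\pi)$.

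For $\gamma<2$ we normalize \emph{quantum length} on $\partial\cS$ as
\[
\nu_h(du)=\Gamma(1-b^2)\lim_{\eps\to0}\eps^{b^2}e^{bh_\eps(u)}\,du,
\]
where $h_\eps$ is the semicircle average. For $h=h_\cS$ these measures converge vaguely in probability as $\gamma\uparrow2$ to a deterministic multiple of the critical boundary measure, which has no atoms and has full support; see \cite[Section 4.1]{APS19} and \cite[Section 2]{HP21}. Fix a sequence along which the convergence is almost sure, and use the limit along it to define $\nu_h$ for $\gamma=2$. All limits $\gamma\uparrow2$ below are taken along this sequence or its subsequences.

For every $\gamma$ we have $\nu_{h+g}=e^{bg}\nu_h$ for continuous, possibly random, functions $g$. Also, $\nu_h$ a.s.\ commutes with a given change of coordinates on any boundary arc across which the map extends analytically. For $\gamma=2$ both properties are inherited from $\gamma<2$. We write $L(\cD)$ and $R(\cD)$ for the total left and right lengths of a chain $\cD$. We write $\lambda\cdot\cD$ for the chain obtained by adding $b^{-1}\log\lambda$ to its fields, which multiplies lengths by $\lambda$.

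To a weight $W>0$ we associate
\[
a=\frac{2W}{\gamma^2}-1,\qquad x=ba,
\]
and similarly $a_j,x_j$ to $W_j$. The next definition is that of \cite{DMS21,AHS23}, and it makes sense at $\gamma=2$.

\begin{definition}[Quantum disks]\label{def-disk}
Suppose $W\ge\gamma^2/2$ (the \emph{thick} case). Let $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ be independent copies of $B_{2t}-xt$ conditioned to stay negative, independent of $h^\dagger$. Let $P_W$ be the law of the bead with field $X_{\re z}+h^\dagger$. Then $\cM(W)$ is the law of $\lambda\cdot\cD$ for $(\lambda,\cD)\sim\lambda^{-a-1}d\lambda\times P_W$.

Suppose $W<\gamma^2/2$ (the \emph{thin} case). Sample $T\sim a^{-2}\mathrm{Leb}_{\R_+}$ and then a Poisson process with intensity $\mathrm{Leb}_{[0,T]}\times\cM(\gamma^2-W)$. Order its beads by the first coordinate. Then $\cM(W)$ is the law of this chain, and $P_W$ is its law when $T=1$.
\end{definition}

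Lengths are finite at $\gamma=2$ by Lemma~\ref{lem-surf} below. In the thin case, applying $\lambda$ to a sample of $P_W$ gives the chain with $T=\lambda^{|a|}$. Hence in both cases $\cM(W)$ is the law of $\lambda\cdot\cD$ under $k_W\lambda^{-a-1}d\lambda\times P_W$, with $k_W=1$ (thick) or $k_W=1/|a|$ (thin). It follows that $\cM(W)=\int_0^\infty\cM(W;\cdot,r)\,dr$, where
\begin{equation}\label{eq-onesided}
\cM(W;\cdot,r)[F]=k_W\,r^{-a-1}P_W\big[R^a\,F\big((r/R)\cdot\cD\big)\big]
\end{equation}
is carried by $\{R=r\}$. We define $\cM(W;\ell,\cdot)$ in the same way using $L$. The measures $\cM(W;\ell,r)$, with both lengths fixed, satisfy $\cM(W;\ell,\cdot)=\int\cM(W;\ell,r)\,dr$. They are constructed for all $\ell,r>0$ in \cite{AHS23} when $\gamma<2$, and in Section~\ref{sec-fixed} when $\gamma=2$.

We abbreviate $\SLE_\kappa(W_1-2;W_2-2)$ to $\SLE(W_1,W_2)$. For a measure $M$ on chains, $M\otimes\SLE(W_1,W_2)$ is obtained by running an independent curve with this law through each bead. Cutting a chain along a simple curve gives two \emph{pieces}: the chain $\cD_1$ of components on the left and the chain $\cD_2$ of components on the right. The decorated chain is a \emph{conformal welding} of $\cD_1$ and $\cD_2$ if the right length measure of $\cD_1$ and the left length measure of $\cD_2$ induce the same measure on the curve. We write $\Weld$ for the welding when it exists and is unique, and also for the induced map on product measures.

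\subsection{Main results}

\begin{theorem}[Welding two disks]\label{thm-main}
Let $\gamma\in(0,2]$ and $W_1,W_2>0$, and let $c_{W_1,W_2}$ be given by \eqref{eq-c}. For all $\ell,\ell'>0$,
\begin{equation}\label{eq-main}
\cM(W_1+W_2;\ell,\ell')\otimes\SLE(W_1,W_2)
=c_{W_1,W_2}\int_0^\infty\Weld\big(\cM(W_1;\ell,r),\cM(W_2;r,\ell')\big)\,dr.
\end{equation}
In particular, almost every pair on the right side has exactly one conformal welding.
\end{theorem}

Thus the measures $4\gamma^{-2}\sg(W)\cM(W)$ weld with constant $1$. For several disks, let $\cP(W_1,\dots,W_n)$ be the following law on $n-1$ curves, with $\cP(W_1,W_2)=\SLE(W_1,W_2)$. Sample the last curve from $\SLE(W_1+\dots+W_{n-1},W_n)$, and then sample from $\cP(W_1,\dots,W_{n-1})$ independently in each component to its left.

\begin{theorem}[Welding several disks]\label{thm-multi}
Let $\gamma\in(0,2]$, $n\ge2$, $W_1,\dots,W_n>0$ and $W=\sum_jW_j$. For all $\ell_0,\ell_n>0$,
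\begin{multline*}
\cM(W;\ell_0,\ell_n)\otimes\cP(W_1,\dots,W_n)\\
=\Big(\frac4{\gamma^2}\Big)^{n-1}\frac{\prod_j\sg(W_j)}{\sg(W)}\int_{\R_+^{n-1}}\Weld\big(\cM(W_1;\ell_0,\ell_1),\dots,\cM(W_n;\ell_{n-1},\ell_n)\big)\,d\ell_1\cdots d\ell_{n-1}.
\end{multline*}
\end{theorem}

\begin{theorem}[Critical wedges]\label{thm-wedge}
Let $\gamma=2$ and $W_1,W_2>0$. A quantum wedge of weight $W_1+W_2$, decorated by an independent $\SLE(W_1,W_2)$, is cut into independent quantum wedges of weights $W_1$ and $W_2$. It is a.s.\ their unique conformal welding.
\end{theorem}

\begin{remark}[Relation to \cite{AHS23} and \cite{HP21}]
For $\gamma<2$, Theorem~\ref{thm-main} with an unspecified constant is \cite[Theorem 2.2]{AHS23}, and we use it as an input. With the length normalization of that paper, the constant is \eqref{eq-c} divided by $\Gamma(1-\gamma^2/4)$. The case $W_1=W_2=2$ of Theorem~\ref{thm-wedge} is due to \cite{HP21,KMS22}.
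\end{remark}

\begin{remark}[A check of the constant]
Let $\gamma<2$ and $W_1=W_2=\gamma^2/2$. The mating-of-trees computation in \cite[Section 7.2]{AHS23} gives $|\cM(\gamma^2/2;1,r)|=b^{-2}r^{1/b^2-1}(1+r^{1/b^2})^{-2}$. A first moment computation gives $|\cM(\gamma^2;1,\cdot)|=\Gamma(1-b^2)/b^2$. Integrating \eqref{eq-main} over $\ell'$ then forces the constant to be $1/(b^2\Gamma(1+b^2))$, in agreement with \eqref{eq-c}.
\end{remark}

\subsection{Quantum wedges and SLE}\label{sec-sle}

A \emph{quantum wedge} of weight $W\ge\gamma^2/2$ is the bead with field $X_{\re z}+h^\dagger$, where $(X_{-t})_{t\ge0}$ is as in Definition~\ref{def-disk} and, independently, $X_t=B_{2t}+xt$ for $t\ge0$. For $W<\gamma^2/2$ it is the Poisson chain of that definition with $T=\infty$. Both sides of a wedge have infinite length.

We use the following standard facts; see \cite{MS16} for $\kappa<4$ and \cite[Section 2]{WW17} for $\kappa=4$. An $\SLE(W_1,W_2)$ is a simple continuous curve joining the marked points. It a.s.\ misses any other given boundary point, and it avoids the right arc if $W_2\ge\gamma^2/2$. Two such curves can be realized as flow lines or level lines of one GFF, which gives a second description of $\cP(W_1,W_2,W_3)$: sample the left curve from $\SLE(W_1,W_2+W_3)$, and then independent $\SLE(W_2,W_3)$ curves in the components to its right.

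If $h$ is $h^\dagger$ plus a continuous function and the curve $\eta$ is independent of $h^\dagger$, then $\nu_h(\eta\cap\partial\cS)=0$ by Fubini's theorem. Together with the coordinate change rule, this shows that \emph{cutting preserves the length measure on the two outer arcs}.

For $q\in\partial\cS\setminus\eta$, let $\phi_q$ be the conformal map from $\cS$ onto the component of $\cS\setminus\eta$ adjacent to $q$, normalized as follows. It sends $-\infty,+\infty$ to the marked points of the component, and it sends $0$ (if $q\in\R$) or $i\pi$ (if $q\in\R+i\pi$) to $q$. If $q\in\R$, reflection extends $\phi_q$ to a univalent map $\hS\to\hS$, and $0<\phi_q'(0)\le1$.

\subsection{Exact formulas}

The double gamma function $\Gb(z)$ is meromorphic in $z$. It is jointly continuous in $(b,z)$ and nonzero for $\re z>0$, and it satisfies
\begin{equation}\label{eq-shift}
\Gb(z+b^{\pm1})=\sqrt{2\pi}\,b^{\pm(b^{\pm1}z-1/2)}\,\Gamma(b^{\pm1}z)^{-1}\,\Gb(z).
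\end{equation}
Put $\Lambda=2\pi b^{-b^2}$. We quote four results, rewritten in our notation and length normalization.

\medskip\noindent\textbf{(F1)} \cite[Section 2.3]{AHS24}. Let $W>\gamma^2/2$. Mark a point on the right arc of a sample of $\cM(W)$ according to Lebesgue measure on $\R$, and translate it to $0$. The resulting field has the law $\sL_W$ of
\[
h_\cS-x|\re z|+y,\qquad y\sim bx^{-2}e^{-xy}\,dy.
\]
This is a statement about Brownian motion with drift, so it also holds at $\gamma=2$.

\medskip\noindent\textbf{(F2)} \cite{RZ20,RZ22}, \cite[Section 3, in particular Proposition 3.6]{AHS24}. For $\gamma<2$ and $0<W<\gamma Q$, thick or thin,
\[
m(W):=|\cM(W;\cdot,1)|=\Lambda^a\sqrt{\frac b{2\pi}}\;\frac{\Gb(1/b-x)}{x\,\Gb(x)},
\]
understood by continuity at $x=0$.

\medskip\noindent\textbf{(F3)} \cite{RZ20}, \cite[Section 3]{AHS24}. Let $\gamma<2$, $u,v>0$ and $p=(u-v)/b<1/b^2$. The left length of $h_\cS-u|\re z|+vG(z,0)$ has $p$th moment
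\[
H(u,v):=\Lambda^p\,\frac{\Gb(v)^2\,\Gb(u+v)\,\Gb(1/b+v-u)}{\Gb(1/b)\,\Gb(u)^2\,\Gb(2v)}.
\]

\noindent\textbf{(F4)} \cite[Theorem 1.1]{AHS24}. Let $\gamma\le2$, $W_1,W_2>0$, $W=W_1+W_2$ and $\eta\sim\SLE(W_1,W_2)$. If $\theta\in\C$ is such that $1-\theta(Q-\theta)$ is real and less than $(x_2+b)(x_2+1/b)$, then
\[
\E\big[\phi_0'(0)^{\theta(Q-\theta)-1}\big]=\frac{\Phi(\theta)}{\Phi(b)},\qquad
\Phi(\theta):=\frac{\Gb(x_2+\theta)\,\Gb(Q+x_2-\theta)}{\Gb(x+\theta)\,\Gb(Q+x-\theta)}.
\]
For real $\theta$ the condition is $-x_2<\theta<Q+x_2$.

\medskip
We also need the Cameron--Martin formula. Let $(f,g)_\nabla=\frac1{2\pi}\int_\cS\nabla f\cdot\nabla g$. If $f\in C_c^\infty(\hS)$ is invariant under conjugation, then
\begin{equation}\label{eq-CM}
\sL_W[F(h+f)]=\sL_W\big[F(h)\,e^{(h,f)_\nabla-(f,f)_\nabla/2}\big].
\end{equation}
Indeed, let $\bar f$ be the average of $f$ on $[0,i\pi]$. Shifting $h_\cS$ by $f-\bar f$ and $y$ by $\bar f$ produces the density $\exp((h_\cS,f)_\nabla+x\bar f-(f,f)_\nabla/2)$, and $(|\re z|,f)_\nabla=-\bar f$.

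\subsection{Outline of proofs}

Set
\[
J(W_1,W_2)=\int_0^\infty\cM(W_1;\cdot,r)\times\cM(W_2;r,\cdot)\,dr.
\]
Most of the work goes into the following statement, in which the outer lengths are not fixed.
\begin{quote}
$\bC(W_1,W_2)$: Under $\cM(W_1+W_2)\otimes\SLE(W_1,W_2)$, the pieces have law $c_{W_1,W_2}J(W_1,W_2)$, and they induce the same length measure on the curve.
\end{quote}
We first prove it when
\begin{equation}\label{eq-range}
W_1<\gamma Q\qquad\text{and}\qquad W_2>\gamma^2/2.
\end{equation}
This is done in Section~\ref{sec-const} for $\gamma<2$, and in Section~\ref{sec-base} for $\gamma=2$ using the convergence results of Section~\ref{sec-conv}. In Section~\ref{sec-concl} we prove uniqueness of the welding, remove the restriction \eqref{eq-range}, and fix the outer lengths.

\section{Marking a boundary point yields the welding constant}\label{sec-const}

In this section we assume \eqref{eq-range} and write $W=W_1+W_2$. Then
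\begin{equation}\label{eq-x}
x=x_1+x_2+b=x_2+b(a_1+1),\qquad x_2>0,\qquad -b<x_1<1/b.
\end{equation}
Fix a smooth, radially symmetric probability measure $\rho$ with compact support in $\{|z|<2\}$, dilated so that $\iint\log|z-w|\,d\rho\,d\rho=0$. We define two measures on pairs $(\cD_1,h_2)$, where $\cD_1$ is a chain and $h_2$ is a field on $\cS$ with $(h_2,\rho)=0$.

\medskip\noindent\emph{The cutting measure $\sP$.} Sample $h_\cS$ and $\eta\sim\SLE(W_1,W_2)$ independently, and write $\phi=\phi_0$. Put
\[
\tilde h=h_\cS-x|\re z|,\qquad Y=(\tilde h\circ\phi+Q\log|\phi'|,\rho),\qquad h=\tilde h-Y.
\]
Let $\cD_1$ be the left piece of $(h,\eta)$, and let $h_2=h\circ\phi+Q\log|\phi'|$. Weight the law by
\begin{equation}\label{eq-wP}
x^{-2}\phi'(0)^{-1}e^{xY}.
\end{equation}

\noindent\emph{The welding measure $\sQ$.} Sample $h_\cS$ and $\tilde\cD\sim P_{W_1}$ independently. Put
\[
\tilde h_2=h_\cS-x_2|\re z|,\qquad Y'=(\tilde h_2,\rho),\qquad h_2=\tilde h_2-Y',\qquad \cD_1=\big(L(h_2)/R(\tilde\cD)\big)\cdot\tilde\cD.
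\]
Weight the law by
\begin{equation}\label{eq-wQ}
x_2^{-2}k_{W_1}\,e^{xY'}L(\tilde h_2)^{-a_1-1}R(\tilde\cD)^{a_1}.
\end{equation}

\begin{lemma}\label{lem-gauge}
Let $\gamma\le2$ and $c>0$. The pieces of $\cM(W)\otimes\SLE(W_1,W_2)$ have law $cJ(W_1,W_2)$ if and only if $\sP=c\sQ$.
\end{lemma}

\begin{proof}
Mark a point on the right arc of $\cD_2$ according to Lebesgue measure in a strip embedding of $\cD_2$. Let $h_2$ be the embedding that places this point at $0$. Marking loses no information: it is undone by restricting to the event that the point bisecting the length of the right arc lies in $[0,1]$.

By (F1), the marked version of $J(W_1,W_2)$ is obtained by sampling $h_2\sim\sL_{W_2}$ and then $\cD_1\sim\cM(W_1;\cdot,L(h_2))$.

On the other side, embed the whole disk in $\cS$. The marking measure of $\cD_2$ is then $\phi_q'(0)^{-1}dq$ on $\R$. By (F1) and the translation invariance of SLE in $\cS$, the marked pieces are those of $(h,\eta)$ under $\phi_0'(0)^{-1}\sL_W(dh)\,\SLE(W_1,W_2)(d\eta)$.

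In both descriptions, change variables from the additive constant in (F1) to $y=(h_2,\rho)$. The second measure becomes the law obtained by adding an independent constant $y\sim be^{-xy}dy$ to the fields of a sample of $\sP$. By \eqref{eq-onesided} and \eqref{eq-x}, the first is obtained in the same way from $\sQ$.
\end{proof}

\begin{lemma}\label{lem-mass}
For $\gamma\le2$ we have $|\sP|=x^{-2}\Phi(x)/\Phi(b)$. For $\gamma<2$ we have $|\sQ|=x_2^{-2}m(W_1)H(x_2,x)$.
\end{lemma}

\begin{proof}
Condition on $\eta$ and let $\sigma=\phi_*\rho$. By the mean value property, $Y$ is Gaussian with mean $Q\log\phi'(0)-x\int|\re z|\,d\sigma$. The function
\[
(z,w)\mapsto\frac{2\sinh\big((\phi(z)-\phi(w))/2\big)}{z-w}
\]
is holomorphic and nonvanishing on $\hS^2$, with value $\phi'(0)$ at the origin. Apply the mean value property to the logarithm of its modulus. Since $\sigma$ is invariant under conjugation, \eqref{eq-G} shows that $Y$ has variance $-2\log\phi'(0)+2\int|\re z|\,d\sigma$. Hence
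\[
\E[e^{xY}\mid\eta]=\phi'(0)^{x(Q-x)}.
\]
By \eqref{eq-x} we have $-x_2<x<Q+x_2$, so (F4) with $\theta=x$ gives the first formula.

For the second, let $I=\int|\re z|\,d\rho$. Then $Y'$ has mean $-x_2I$ and variance $2I$. Its covariance with the field at $z$ near $\R+i\pi$ is $G(z,0)+I$. By Girsanov's theorem and (F3),
\[
\E\big[e^{xY'}L(\tilde h_2)^{-a_1-1}\big]=e^{xI(x-x_2-b(a_1+1))}H(x_2,x)=H(x_2,x).
\]
Finally, $k_{W_1}\E[R(\tilde\cD)^{a_1}]=m(W_1)$ by \eqref{eq-onesided}.
\end{proof}

\begin{proposition}\label{prop-sub}
If $\gamma<2$ and \eqref{eq-range} holds, then $\bC(W_1,W_2)$ holds.
\end{proposition}

\begin{proof}
Integrating \cite[Theorem 2.2]{AHS23} over the outer lengths gives the statement with some constant $c$. By Lemma~\ref{lem-gauge}, $c=|\sP|/|\sQ|$. The shift equations \eqref{eq-shift} give $\Gb(Q)=\sqrt{2\pi b}\,\Gb(1/b)$ and
\[
\Xi(z):=\frac{2\pi\,b^{(b-1/b)z}}{\Gamma(1+bz)\Gamma(1+z/b)}=\frac{\Gb(z+b)\Gb(z+1/b)}{z^2\Gb(z)^2}=\frac{\Gb(z+Q)}{z\Gb(z)}.
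\]
By \eqref{eq-x},
\begin{align*}
\frac{\Phi(x)}{\Phi(b)}&=\frac{\Gb(x+x_2)\Gb(1/b-x_1)}{\Gb(2x)\Gb(Q)}\cdot\frac{\Gb(x+b)\Gb(x+1/b)}{\Gb(x_2+b)\Gb(x_2+1/b)},\\
H(x_2,x)&=\Lambda^{-a_1-1}\frac{\Gb(x)^2\Gb(x+x_2)\Gb(Q+x_1)}{\Gb(1/b)\Gb(x_2)^2\Gb(2x)}.
\end{align*}
Inserting these expressions and (F2) into Lemma~\ref{lem-mass} yields
\[
c=\frac\Lambda b\,\frac{\Xi(x)}{\Xi(x_1)\Xi(x_2)}=\frac1{b^2}\,\frac{\sg(W_1)\sg(W_2)}{\sg(W)}.
\]
The last step uses $\sg(W)=\Gamma(1+x/b)\Gamma(1+bx)$ and $x-x_1-x_2=b$.
\end{proof}

\section{Surfaces and curves converge as $\gamma\uparrow2$}\label{sec-conv}

In this section and the next, weights refer to $\gamma=2$. For $\gamma\in[1,2)$ we replace each weight $W$ by $b^2W$ and add a superscript $\gamma$ to the corresponding objects. This choice is additive, and it keeps $a=W/2-1$ independent of $\gamma$.

Suppose the chains $\cD^\gamma$ and $\cD$ have embedded beads indexed by the same ordered set. We write $\cD^\gamma\to\cD$ if the following converge in probability: the field of each bead, as a distribution; the length from the root to each boundary point of each bead, on both sides; and the two total lengths. We pass freely to subsequences along which the convergence is almost sure.

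\begin{lemma}\label{lem-surf}
Let $W>0$.
\begin{enumerate}
\item Samples of $P^\gamma_{b^2W}$ can be coupled so that they converge to a sample of $P_W$, which has finite lengths. If $W<4$, then $R^a$ is bounded in $L^{1+\eps}$, uniformly in $\gamma$, for some $\eps>0$.
\item If $W>2$, the beads with fields $h_\cS-ba|\re z|$ converge to the bead with field $h_\cS-a|\re z|$. Each negative moment of their left lengths is bounded uniformly in $\gamma$.
\item Wedges of weight $b^2W$ can be coupled so that they converge to a wedge of weight $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G(\cdot,0)$ is bounded on $\R+i\pi$. So (F3), with $v=u-bp$, gives
\[
\sup_{\gamma\in[1,2)}\E\big[L^\gamma(h_\cS-u|\re z|)^p\big]<\infty\qquad\text{for }u>0,\ p<\min(1,u).
\]
Taking $u=a\ge ba$ gives the negative moments in part 2. Taking $u=1$ and using the independence of $B$ and $h^\dagger$ gives $\E[\nu^\gamma_{h^\dagger}([0,1])^p]\le K_p$ for $p\in(0,1)$, with $K_p$ independent of $\gamma$. By Fatou's lemma this bound also holds at $\gamma=2$. Hence, for a continuous process $X^\gamma$ independent of $h^\dagger$,
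\begin{equation}\label{eq-block}
\E\big[\nu^\gamma_{X^\gamma+h^\dagger}([k,k+1])^p\big]\le K_p\,\E\Big[\exp\Big(pb\sup_{[k,k+1]}X^\gamma\Big)\Big],
\end{equation}
and the same holds on the left arc.

If $X^\gamma\to X$ locally uniformly, the length measures converge vaguely. Since $(\sum_ky_k)^p\le\sum_ky_k^p$ for $y_k\ge0$, the lengths of half-lines also converge, provided the right side of \eqref{eq-block} has a summable bound that is uniform in $\gamma$. For $X^\gamma_t=B_{2t}-ba|t|$ and small $p$ it decays geometrically. This proves part 2.

For a thick disk, take $X^\gamma_t=b^{-1}X_{b^2t}$, where $X$ is the process for $\gamma=2$. Each half of $-X$ is a diffusion with variance $2$ and drift $a\coth(ay/2)\ge2/y$ at position $y$; the drift is $2/y$ when $a=0$. It therefore dominates $\sqrt2$ times a three-dimensional Bessel process. For every $p\in(0,1)$ the right side of \eqref{eq-block} is then $O((1+|k|)^{-3/2})$. So the total lengths are bounded in $L^p$, and converge in $L^p$, for all $p\in(0,1)$. Since $0\le a<1$ when $2\le W<4$, this proves part 1 in the thick case.

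For a thin disk, write the beads as $\lambda_i\cdot\cD_i^\gamma$. Here the positions and the factors $\lambda_i$ form a Poisson process with intensity $du\,\lambda^{-|a|-1}d\lambda$, which does not depend on $\gamma$. The $\cD_i^\gamma$ are independent copies of the thick coupling for the weight $4-W$. Only finitely many $\lambda_i$ exceed $1$, and for $p\in(|a|,1)$,
\[
\E\sum_{i:\lambda_i\le1}\lambda_i^p\,|R(\cD_i^\gamma)-R(\cD_i)|^p=\frac{\E|R(\cD_1^\gamma)-R(\cD_1)|^p}{p-|a|}\longrightarrow0.
\]
The same holds for $L$, so the chains converge. The total right length is a positive $|a|$-stable variable. Its Laplace exponent is proportional to $\E[R(\cD_1^\gamma)^{|a|}]$, which has a positive finite limit. Hence all its negative moments are uniformly bounded.

The same couplings prove part 3. Only the lengths from the root to a given point require an estimate, since the total lengths of the limit are infinite.
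\end{proof}

\begin{lemma}\label{lem-curve}
Let $W_1,W_2>0$. The curves $\eta^\gamma\sim\SLE_{\gamma^2}(b^2W_1-2;b^2W_2-2)$ can be coupled with $\eta\sim\SLE_4(W_1-2;W_2-2)$ so that the following holds. For each $q\in\partial\cS$, we have $\phi_q^\gamma\to\phi_q$ in probability, locally uniformly on the strip doubled across the side containing $q$.
\end{lemma}

\begin{proof}
We first couple the curves in $(\bbH,0,\infty)$. Let $\xi$ be the driving function and $V^-\le\xi\le V^+$ the force points. Put $\Sigma=V^+-V^-$ and $\Theta=(\xi-V^-)/\Sigma$. The defining equations of $\SLE_\kappa(\rho_1;\rho_2)$ give
\[
d\log\Sigma=\frac{2\,dt}{\Sigma^2\Theta(1-\Theta)},\qquad
d\Theta=\frac{2b}\Sigma\,dB_t+\frac{b^2}{\Sigma^2}\Big(\frac{W_1}\Theta-\frac{W_2}{1-\Theta}\Big)dt.
\]
We make the standard time change to a Jacobi diffusion. In the clock $\tau=b^2\log\Sigma\in\R$,
\[
d\Theta=\sqrt{2\Theta(1-\Theta)}\,dB_\tau+\tfrac12\big(W_1(1-\Theta)-W_2\Theta\big)d\tau .
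\]
By the scale invariance of SLE, $(\Theta_\tau)_{\tau\in\R}$ is stationary. This equation has a unique stationary solution in law and does not involve $\gamma$, so we may use the same $\Theta$ for all $\gamma$. At the moment when $\Sigma=e^u$, the capacity time and the driving function are
\[
t=\frac12\int_{-\infty}^ue^{2v}\Theta_{b^2v}(1-\Theta_{b^2v})\,dv,\qquad
\xi=e^u\Theta_{b^2u}-\int_{-\infty}^ue^v(1-\Theta_{b^2v})\,dv.
\]
Thus $\xi^\gamma\to\xi$ locally uniformly, almost surely. For each $t$ the inverse Loewner maps then converge locally uniformly on $\bbH$. By Carath\'eodory's kernel theorem, every point of $\eta\cap\bbH$ is a limit of points of $\eta^\gamma$. Such points are dense in $\eta$.

Return to the strip, and suppose by symmetry that $q\in\R$. The maps $\phi_q^\gamma:\hS\to\hS$ form a normal family. Let $\psi$ be a nonconstant subsequential limit. By Hurwitz's theorem, each point of $\psi(\hS)$ has a neighborhood that eventually misses $\eta^\gamma$ and its mirror image. So $\psi(\hS)$ misses $\eta$ and its mirror image, and hence $\psi(\hS)\subset\phi_q(\hS)$. The Schwarz lemma gives $\psi'(0)\le\phi_q'(0)$, with equality only if $\psi=\phi_q$. In particular,
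\[
\limsup_{\gamma\uparrow2}\,(\phi_q^\gamma)'(0)\le\phi_q'(0)\qquad\text{a.s.}
\]
Now apply (F4) with $\theta(Q-\theta)=2$. Near $\gamma=2$ this means $\re\theta=Q/2$, so all arguments of $\Gb$ have positive real part. Therefore $\E[(\phi_q^\gamma)'(0)]\to\E[\phi_q'(0)]$. The derivatives lie in $(0,1]$, so they converge in $L^1$. Along any subsequence on which they converge a.s., every subsequential limit $\psi$ equals $\phi_q$.
\end{proof}

To compare chains with different index sets, we index beads by length. For $s>0$, let $\cD[s]$ be the field of the bead that contains the point at left length $s$ from the root, embedded with that point at $i\pi$. If there is no such bead, $\cD[s]$ is a cemetery state.

For any dense set $S\subset\R_+$, the family $(\cD[s])_{s\in S}$ determines $\cD$. Indeed, every bead occurs in the family. The position at which the bead $\cD[s]$ begins is $s-\nu_{\cD[s]}((-\infty,0]+i\pi)$, and these positions distinguish and order the beads.

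\begin{lemma}\label{lem-encode}
\leavevmode
\begin{enumerate}
\item If $\cD^\gamma\to\cD$, and the length measures of $\cD$ have no atoms and have full support, then $\cD^\gamma[s]\to\cD[s]$ in probability for a.e.\ $s$.
\item Suppose in addition that the chains are single beads whose fields are $h^\dagger$ plus continuous functions. Cut them by the curves of Lemma~\ref{lem-curve}, sampled independently of $h^\dagger$. Then the left pieces satisfy $\cD_1^\gamma[s]\to\cD_1[s]$ in probability for a.e.\ $s$.
\end{enumerate}
The same statements hold with left and right exchanged.
\end{lemma}

\begin{proof}
By Fubini's theorem, for a.e.\ $s$ it is a.s.\ true that $s$ either exceeds $L(\cD)$ or corresponds to a point in the open left arc of a bead. In the first case $\cD^\gamma[s]$ is eventually the cemetery state. In the second, the corresponding point of $\cD^\gamma$ eventually lies on the same bead, and its position converges. This proves part 1.

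For part 2, let $p^\gamma\to p$ be these points and let $h^\gamma\to h$ be the fields. Cutting preserves outer lengths, so
\[
\cD_1^\gamma[s]=h^\gamma\circ\phi^\gamma_{p^\gamma}+Q\log|(\phi^\gamma_{p^\gamma})'|.
\]
For a.e.\ $s$ we have $p\notin\eta$ a.s. Then $p=\phi_q(u+i\pi)$ for some $q\in\mathbb Q+i\pi$ and $u\in\R$. By Lemma~\ref{lem-curve}, $p^\gamma=\phi_q^\gamma(u^\gamma+i\pi)$ with $u^\gamma\to u$. Hence $\phi^\gamma_{p^\gamma}=\phi_q^\gamma(\cdot+u^\gamma)$ converges to $\phi_p$ locally uniformly, together with all derivatives. The fields therefore converge as distributions.
\end{proof}

\section{The welding identity passes to the critical limit}\label{sec-base}

\begin{proposition}\label{prop-crit}
If $\gamma=2$, $W_1<4$ and $W_2>2$, then $\bC(W_1,W_2)$ holds.
\end{proposition}

\begin{proof}
The weights $b^2W_1,b^2W_2$ satisfy \eqref{eq-range} for $\gamma<2$. By Proposition~\ref{prop-sub} and Lemma~\ref{lem-gauge}, $\sP^\gamma=c^\gamma\sQ^\gamma$, where $c^\gamma\to c_{W_1,W_2}$ by \eqref{eq-c}. We take the limit of each side separately.

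\medskip\noindent\textbf{Step 1: The cutting measure.}
Use the same $h_\cS$ for all $\gamma$, and couple the curves as in Lemma~\ref{lem-curve}. Since $\phi^\gamma\to\phi$ locally uniformly on $\hS$, we have $Y^\gamma\to Y$ and $h_2^\gamma\to h_2$ in probability. By Lemmas~\ref{lem-surf} and~\ref{lem-encode}, $\cD_1^\gamma[s]\to\cD_1[s]$ in probability for a.e.\ $s$.

The weights \eqref{eq-wP} converge in probability. Their expectations converge by the first formula of Lemma~\ref{lem-mass}, which includes $\gamma=2$. By Scheff\'e's lemma the weights converge in $L^1$.

\medskip\noindent\textbf{Step 2: The welding measure.}
Use the couplings of Lemma~\ref{lem-surf}. Then $h_2^\gamma\to h_2$ and $\cD_1^\gamma\to\cD_1$, so again $\cD_1^\gamma[s]\to\cD_1[s]$ for a.e.\ $s$. The weights \eqref{eq-wQ} converge in probability. They are bounded in $L^{1+\eps}$ for some $\eps>0$, by Lemma~\ref{lem-surf}, H\"older's inequality and the Gaussian tails of $Y'$. So they too converge in $L^1$.

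\medskip\noindent\textbf{Step 3: The law of the pieces.}
Choose a countable dense set $S$ of values of $s$ for which both convergences hold. The variable $(h_2,(\cD_1[s])_{s\in S})$ then has the same law under $\sP$ and under $c_{W_1,W_2}\sQ$. It determines $(\cD_1,h_2)$, so $\sP=c_{W_1,W_2}\sQ$. By Lemma~\ref{lem-gauge}, the pieces have law $c_{W_1,W_2}J(W_1,W_2)$.

\medskip\noindent\textbf{Step 4: The two length measures agree.}
Sample $(h,\eta)$ from $\sL_{W_1+W_2}\times\SLE(W_1,W_2)$. Let $\nu^1$ and $\nu^2$ be the measures induced on $\eta$ by the two pieces. By Step 3 they are well defined and have the same finite total mass, almost everywhere.

Let $g\in C_c^\infty(\cS)$ be nonnegative. Replacing $h$ by $h+\log(1+g)$ multiplies both measures by $1+g$. By \eqref{eq-CM} this replacement preserves null sets, so the total masses still agree. Thus $\int g\,d\nu^1=\int g\,d\nu^2$ a.e. Letting $g$ range over a countable dense family shows that $\nu^1=\nu^2$ on $\eta\cap\cS$.

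Since $\eta$ avoids the right arc, $\nu^1$ is carried by $\eta\cap\cS$. The equality of total masses then shows that $\nu^2$ is carried by this set too.
\end{proof}

\section{Conclusion of the proofs of the main results}\label{sec-concl}

\subsection{Uniqueness of the welding}

For $\gamma<2$, uniqueness of the weldings considered here is part of \cite{DMS21,AHS23}. The next lemma gives it for $\gamma=2$.

\begin{lemma}\label{lem-unique}
Suppose that a chain, decorated by an $\SLE_4(W_1-2;W_2-2)$ in each bead, is a conformal welding of its two pieces. Then a.s.\ it is their only conformal welding.
\end{lemma}

\begin{proof}
Take any other welding. The identifications of the pieces give a conformal map between the complements of the two curves. The components are Jordan domains, so this map extends continuously to each side of the curve. The extensions agree, because both weldings match points at equal length from the root.

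In either welding, a point of the curve is interior to a bead exactly when it lies on an open boundary arc of a bead of each piece. So we obtain a homeomorphism between the interiors of the two chains. It is conformal off the curve, and hence conformal everywhere by Lemma~\ref{lem-remov}.

After this change of coordinates, the difference of the two fields is supported on a set of Hausdorff dimension at most $3/2$. It also belongs to $H^{-s}_{\rm loc}$ for every $s>0$. A planar set of dimension less than $2-2s$ has zero $H^s$ capacity, and so it supports no nonzero element of $H^{-s}$ \cite[Chapters 2 and 5]{AH96}. Hence the fields agree.
\end{proof}

In particular, $\bC(W_1,W_2)$ implies that $\Weld$ is defined $J(W_1,W_2)$-a.e.\ and inverts cutting. Thus $\cM(W_1+W_2)\otimes\SLE(W_1,W_2)$ is the image of $c_{W_1,W_2}J(W_1,W_2)$ under $\Weld$.

\subsection{All weights}

\begin{lemma}\label{lem-triple}
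Let $\gamma\le2$, and assume $\bC(W_1,W_2+W_3)$ and $\bC(W_2,W_3)$. Then $\bC(W_1,W_2)$ and $\bC(W_1+W_2,W_3)$ are equivalent.
\end{lemma}

\begin{proof}
Sample from $\cM(W_1+W_2+W_3)\otimes\cP(W_1,W_2,W_3)$. Call the left and right curves $\eta$ and $\eta'$, and call the three pieces $\cD_1,\cD_2,\cD_3$. Cut first along $\eta$ and then along $\eta'$, using the second description of $\cP$ in Section~\ref{sec-sle}. Cutting preserves outer lengths, and \eqref{eq-c} gives $c_{W_1,W_2+W_3}c_{W_2,W_3}=c_{W_1,W_2}c_{W_1+W_2,W_3}$. So the two assumptions show that lengths match along both curves, and that the pieces have law
\begin{equation}\label{eq-triple}
c_{W_1,W_2}\,c_{W_1+W_2,W_3}\;J(W_1,W_2)(d\cD_1,d\cD_2)\;\cM(W_3;R(\cD_2),\cdot)(d\cD_3).
\end{equation}
Let $\cD'$ be the chain to the left of $\eta'$. Then $(\cD',\eta)$ is a conformal welding of $\cD_1$ and $\cD_2$. Given $(\cD',\cD_3)$, the curve $\eta$ is an $\SLE(W_1,W_2)$ in $\cD'$.

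Suppose $\bC(W_1,W_2)$ holds. Then $(\cD',\eta)=\Weld(\cD_1,\cD_2)$ by uniqueness, and the right length measure of $\cD'$ is that of $\cD_2$. Welding the first two pieces in \eqref{eq-triple} shows that $(\cD',\cD_3)$ has law $c_{W_1+W_2,W_3}J(W_1+W_2,W_3)$. This is $\bC(W_1+W_2,W_3)$.

Conversely, suppose $\bC(W_1+W_2,W_3)$ holds. Let $\mu$ be the law of the pieces of $\cM(W_1+W_2)\otimes\SLE(W_1,W_2)$. Cutting first along $\eta'$ shows that the three pieces have law
\[
c_{W_1+W_2,W_3}\;\mu(d\cD_1,d\cD_2)\;\cM(W_3;R(\cD_2),\cdot)(d\cD_3).
\]
By scaling, there is a function $\chi\ge0$ with $\cM(W_3;r,\cdot)[\chi]=1$ for all $r$. Integrate $\chi(\cD_3)$ against this expression and against \eqref{eq-triple}. We get $\mu=c_{W_1,W_2}J(W_1,W_2)$. We have already seen that lengths match along $\eta$.
\end{proof}

\begin{proposition}\label{prop-all}
The statement $\bC(W_1,W_2)$ holds for all $\gamma\in(0,2]$ and $W_1,W_2>0$.
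\end{proposition}

\begin{proof}
Propositions~\ref{prop-sub} and~\ref{prop-crit} cover the range \eqref{eq-range}. We next prove $\bC(U,V)$ for all $U>0$ and $V>\gamma^2/2$, by induction on $\lfloor U\rfloor$. We may assume $U\ge\gamma Q=2+\gamma^2/2$. The pairs $(1,U-1+V)$ and $(1,U-1)$ satisfy \eqref{eq-range}, and $\bC(U-1,V)$ holds by induction. Lemma~\ref{lem-triple} for the triple $(1,U-1,V)$ then gives $\bC(U,V)$.

Finally, for arbitrary $W_1,W_2$, apply Lemma~\ref{lem-triple} with $W_3=3$.
\end{proof}

\subsection{Fixed boundary lengths}\label{sec-fixed}

For $\gamma<2$, Theorem~\ref{thm-main} now follows from \cite[Theorem 2.2]{AHS23}, because integrating over $\ell,\ell'$ identifies the constant. Let $\gamma=2$. We construct $\cM(W;\ell,r)$ by conditioning along one Gaussian coordinate of the field, as is done for thick disks in \cite[Section 2.6]{AHS23}. To treat all weights together, we realize the disk as a piece of a thick disk.

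Let $N$ be the law of $(h,\eta_0)\sim\sL_{W+3}\times\SLE(3,W)$, and let $\cD$ be its right piece. If $W=W_1+W_2$, we may also add an independent curve $\eta\sim\SLE(W_1,W_2)$ in $\cD$. Disintegrate $N=\int N^\ell\,d\ell$ over $L(\cD)$ by scaling, as in \eqref{eq-onesided}. Any identity compatible with scaling that holds for a.e.\ $\ell$ then holds for every $\ell$.

Call $f\in C_c^\infty(\hS)$ \emph{admissible} if it is a measurable function of the curves with the following properties. It is nonnegative and invariant under conjugation, and $(f,f)_\nabla=1$. It is not identically zero on $\R$, and its support in $\overline\cS$ lies strictly to the right of $\eta_0$.

By \eqref{eq-CM}, $t=(h,f)_\nabla$ is a standard Gaussian, independent of $h^\perp=h-tf$ and the curves. The length $L(\cD)$ does not depend on $t$, so the same is true under $N^\ell$. The length
\[
R=R(\cD)=\int_\R e^{tf}\,d\nu_{h^\perp}
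\]
is smooth in $t$, with positive derivative. Define $N^{\ell,r}$ as follows. Sample $h^\perp$ and the curves from $N^\ell$. Solve $R=r$ for $t$, discarding the sample if there is no solution, and weight by $(2\pi)^{-1/2}e^{-t^2/2}/\partial_tR$. We call this operation \emph{conditioning along $f$}. It satisfies $N^\ell=\int N^{\ell,r}dr$.

For every $r$, the measure $N^{\ell,r}$ does not depend on $f$. Indeed, take two admissible functions, and condition on the curves and on the component of $h$ orthogonal to both. What remains is a standard Gaussian vector in their span. If the functions differ, this span is a plane. Both constructions then give the arclength measure on the level curve $\{R=r\}$, weighted by the Gaussian density divided by $|\nabla R|$.

Translates of admissible functions are admissible for the translated curves, so $N^{\ell,r}$ is translation invariant. It is therefore obtained from a unique measure on decorated quantum surfaces by marking a point according to Lebesgue measure, as in (F1). We define $\cM(W;\ell,r)$ to be the law of $\cD$ under that measure, divided by $c_{3,W}|\cM(3;\cdot,\ell)|$. This divisor is finite by Lemma~\ref{lem-surf}. By $\bC(3,W)$ we have $\int\cM(W;\ell,r)\,dr=\cM(W;\ell,\cdot)$.

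The construction has an intrinsic description. For a measure $M$ on chains, let $M^\bullet$ be obtained by marking a point on the right side, according to Lebesgue measure in the strip embedding of each bead. We embed the marked bead with this point at $0$. Fix a nonnegative, conjugation invariant $f_0\in C_c^\infty(\hS)$ with $f_0(0)>0$ and $(f_0,f_0)_\nabla=1$. Weighting $N^\ell$ or $N^{\ell,r}$ by $\phi_0'(0)^{-1}$ turns the point $0$ into such a mark on $\cD$. The function $f=f_0\circ\phi_0^{-1}$ is admissible. Since $\log|\phi_0'|$ is harmonic on $\hS$,
\[
(h,f)_\nabla=(h\circ\phi_0+Q\log|\phi_0'|,f_0)_\nabla .
\]
We conclude that
\begin{equation}\label{eq-intrinsic}
\cM(W;\ell,r)^\bullet\ \text{ is obtained from }\ \cM(W;\ell,\cdot)^\bullet\ \text{ by conditioning along $f_0$ in the marked bead.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $\gamma=2$]
Include the curve $\eta$, and compute $N^{\ell,\ell'}$ in two ways. First choose $f$ depending only on $\eta_0$. Then $\eta$ remains an independent SLE in $\cD$. After removing the mark and dividing by $c_{3,W}|\cM(3;\cdot,\ell)|$, the law of $(\cD,\eta)$ is the left side of \eqref{eq-main}.

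Next choose $f=f_0\circ\tilde\phi^{-1}$, where $\tilde\phi$ uniformizes the component to the right of $\eta$ adjacent to $0$. Weight by $\tilde\phi'(0)^{-1}$. By Proposition~\ref{prop-all}, the pieces of $(\cD,\eta)$ under the weighted measure $N^\ell$, with the same division, have law
\[
c_{W_1,W_2}\;\cM(W_1;\ell,\cdot)(d\cD_1)\;\cM(W_2;R(\cD_1),\cdot)^\bullet(d\cD_2).
\]
Conditioning along $f$ acts only on the marked bead of $\cD_2$. By \eqref{eq-intrinsic}, it replaces the last factor by $\cM(W_2;R(\cD_1),\ell')^\bullet$. Removing the mark gives the law of the pair on the right side of \eqref{eq-main}.

Since this $f$ vanishes near $\eta$, the two length measures on $\eta$ still agree. Uniqueness of the welding follows from Lemma~\ref{lem-unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-multi}]
Cut along the last curve using Theorem~\ref{thm-main}, and apply induction to the left piece. The product of the constants \eqref{eq-c} telescopes.
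\end{proof}

\subsection{Quantum wedges}

\begin{proof}[Proof of Theorem~\ref{thm-wedge}]
\textbf{Case 1: $W=W_1+W_2>2$.}
For $\gamma<2$, the pieces of a wedge of weight $b^2W$ are independent wedges of weights $b^2W_1$ and $b^2W_2$ \cite[Theorem 1.2]{DMS21}. Encode the left piece by left length and the right piece by right length, as in Section~\ref{sec-conv}. By Lemma~\ref{lem-surf} and part 2 of Lemma~\ref{lem-encode}, the encodings converge jointly to those of the pieces at $\gamma=2$. By Lemma~\ref{lem-surf} and part 1 of Lemma~\ref{lem-encode}, they also converge in law to the encodings of two independent critical wedges. All these laws are probability measures, and the two limits agree.

The agreement of the two length measures inside a rectangle $(1,n)\times[0,\pi]$ depends only on the curve and on the field in that rectangle. There the field of the wedge is absolutely continuous with respect to $\sL_W$, so the measures agree by $\bC(W_1,W_2)$. The same argument applies if we embed the wedge so that its vertical average first hits $-K$ at $0$. Letting $n,K\to\infty$ covers the whole curve.

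\medskip\noindent\textbf{Case 2: $W\le2$.}
Draw curves with law $\cP(W_1,W_2,3)$ on a wedge of weight $W+3$. Cut along the right curve first. By Case 1, the two leftmost pieces are the pieces of a wedge of weight $W$ with an independent $\SLE(W_1,W_2)$. Now cut along the left curve first. Two applications of Case 1 show that the same pieces are independent wedges of weights $W_1$ and $W_2$, with matching lengths.

\medskip
In both cases uniqueness follows from Lemma~\ref{lem-unique}.
\end{proof}

\appendix

\section{Local removability of $\SLE_4(\rho_1;\rho_2)$}\label{app}

We start from \cite[Theorem 1.1]{KMS22}: for an $\SLE_4$ in $\bbH$, almost surely every homeomorphism of $\bbH$ that is conformal off the curve is conformal. The following local form allows boundary-touching curves.

\begin{lemma}\label{lem-remov}
Let $\eta$ be an $\SLE_4(\rho_1;\rho_2)$ in $\bbH$ with $\rho_1,\rho_2>-2$. Almost surely, $\eta\cap\bbH$ has Hausdorff dimension at most $3/2$. Moreover, a.s., for every open $O\subset\bbH$, each continuous injection $f:O\to\C$ that is holomorphic on $O\setminus\eta$ is holomorphic on $O$.
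\end{lemma}

\begin{proof}
Suppose first that $\rho_1=\rho_2=0$. The dimension bound is in \cite{RS05}. Run $\eta$ up to a rational capacity time. Then run the time reversal of the remaining curve, in the standard coordinates of the slit domain, up to another rational capacity time. By the Markov property and reversibility \cite{Zha08}, the arc $A$ between the two tips is an $\SLE_4$ in the doubly slit domain $\Omega$. Let $g:\Omega\to\bbH$ be a conformal map sending the tips to $0$ and $\infty$.

Consider the countable family of simply connected domains $D\subset\bbH$ with rational polygonal boundary that agree with $\bbH$ near $0$ and $\infty$. On the event that $g(A)$ stays at positive distance from $\bbH\setminus D$, its law is absolutely continuous with respect to $\SLE_4$ in $D$ \cite{Law09}. So, almost surely, the theorem of \cite{KMS22} applies to $g(A)$ in all such $D$, simultaneously for all pairs of rational times.

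Now take $O$, $f$ and $z\in\eta\cap O$. After shrinking $O$, we may assume that $f$ is bounded. Choose the two times so that $z$ is an inner point of $A$ and the closed arc $A$ lies in $O$. Then choose $D$ as above with $g^{-1}(D)\subset O$. The map $f\circ g^{-1}$ is a homeomorphism from $D$ onto a bounded simply connected domain, and it is conformal off $g(A)$. After composing with Riemann maps, we see that it is conformal. Hence $f$ is holomorphic near $z$.

Both assertions are local and are preserved by conformal maps, so we can transfer them to general $\rho_1,\rho_2$. Start at a rational time at which the driving function is at distance more than $1/n$ from the force points. Stop when this distance falls to $1/n$, or at time $n$. By Girsanov's theorem, the image of the resulting arc under the centered Loewner map is absolutely continuous with respect to a stopped $\SLE_4$. Every point of $\eta\cap\bbH$ is an inner point of one of these countably many arcs. Since $\eta$ is simple, it coincides with that arc near the point.
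\end{proof}

\end{document}
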